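\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Stein quotients of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teichm\"uller space is a Stein manifold, but the moduli space of closed surfaces of genus at least three is not Stein. We study the quotients that lie between them. We show that the quotient of Teichm\"uller space by any subgroup of the mapping class group with critical exponent less than $2$ is Stein. This is the Teichm\"uller counterpart of a conjecture of Dey and Kapovich on quotients of the complex ball. No finiteness assumption on the subgroup is needed. The proof combines the plurisubharmonicity of extremal length with the rapid decay property of the mapping class group.
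\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures and negative Euler characteristic, and assume that $N=3g-3+n\geq 1$. The mapping class group $\Mod(S)$ acts properly discontinuously, by biholomorphisms, on the Teichm\"uller space $\T=\T(S)$. Each subgroup $\Gamma$ therefore determines a normal complex space $\T/\Gamma$ of dimension $N$. Its holomorphic functions are the $\Gamma$-automorphic functions on $\T$.

The Levi problem for these spaces asks which of them are Stein. For the trivial group the answer is positive, by a theorem of Bers and Ehrenpreis \cite{BE}. It is also positive for Schottky space \cite{Hejhal}, and for every $\Gamma$ when the moduli space $\M=\T/\Mod(S)$ is affine, as happens in genus zero and for closed surfaces of genus two. On the other hand, if $S$ is closed and $g\geq 3$, then $\M$ contains complete curves. The monodromy group of such a curve has a quotient that is not Stein. In this paper we give a criterion that depends only on the growth of an orbit.

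\subsection{Motivation and main results}

Let $d$ be the Teichm\"uller distance, normalized so that Teichm\"uller disks have curvature $-4$, and fix $o\in\T$. The \emph{critical exponent} of $\Gamma$ is
$$\delta(\Gamma)=\limsup_{r\to\infty}\frac1r\log\#\{\gamma\in\Gamma:\ d(o,\gamma o)\leq r\}.$$

The same definition applies to a discrete group of automorphisms of the complex ball with its Kobayashi distance. In that setting Dey and Kapovich \cite{DK} proved that a torsion-free convex cocompact group with $\delta<2$ has a Stein quotient. They conjectured that convex cocompactness is not needed, and Sarem \cite{Sarem} confirmed this for geometrically finite groups. The number $2$ is the volume entropy of a complex geodesic.

Since $d$ is the Kobayashi distance of $\T$ \cite{Royden}, the conjecture has an exact counterpart for subgroups of $\Mod(S)$. We have not seen this counterpart stated in print, and we know of no earlier result that deduces the Stein property of $\T/\Gamma$ from a bound on $\delta(\Gamma)$. We prove it for all subgroups, and under a weaker hypothesis.

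Fix a finite symmetric generating set of $\Mod(S)$, and write $|\gamma|$ for the word length. For integers $k\geq1$ put
$$N_k(r)=\#\{\gamma\in\Gamma:\ d(o,\gamma o)\leq r,\ |\gamma|\leq r^k\},$$
$$\delta_*(\Gamma)=\sup_{k\geq 1}\ \limsup_{r\to\infty}\frac1r\log N_k(r).$$
Clearly $\delta_*(\Gamma)\leq\delta(\Gamma)$. The inequality can be strict, because a power of a Dehn twist has word length exponential in its displacement. Let $\omega$ be the K\"ahler form of McMullen's metric on $\T$, which is recalled in \S\ref{sec:pre}. Our main result is the following.

\begin{theorem}\label{thm:exhaustion}
Let $\Gamma$ be a subgroup of $\Mod(S)$ with $\delta_*(\Gamma)<2$. Then there are a continuous $\Gamma$-invariant function $\Phi:\T\to\mathbb{R}$ and constants $\epsilon,C>0$ such that
$$\ddb\Phi\geq\omega\qquad\text{and}\qquad \Phi(x)\geq \epsilon\, d(x,\Gamma o)-C\quad\text{for all }x\in\T.$$
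\end{theorem}

The solution of the Levi problem then gives:

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a subgroup of $\Mod(S)$. If $\delta(\Gamma)<2$, or more generally if $\delta_*(\Gamma)<2$, then $\T/\Gamma$ is a Stein space.
\end{theorem}

The group $\Gamma$ may be infinitely generated, and it may contain torsion, Dehn twists and other reducible elements. One consequence is purely group-theoretic: a torsion-free subgroup of $\Mod(S)$ with cohomological dimension greater than $3g-3+n$ has critical exponent at least $2$.

We do not know whether the constant $2$ is optimal in Theorem \ref{thm:main}. This is discussed at the end of the paper.

\subsection{Remark}

The Stein property of $\T$ itself can be proved by adding finitely many plurisubharmonic functions. Wolpert \cite{Wolpert} used hyperbolic lengths, and Liu and Su \cite{LS} used extremal lengths. Such sums are not invariant under an infinite group.

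For the ball, Dey and Kapovich obtain an invariant plurisubharmonic function by averaging with a Patterson--Sullivan measure, and we borrow the idea of averaging from them. Its simplest form on $\T$ is the Poincar\'e series
\begin{equation}\label{eq:naive}
-\sum_{\gamma\in\Gamma}e^{-2d(x,\gamma o)},
\end{equation}
which is invariant and plurisubharmonic when $\delta(\Gamma)<2$. The difficulty is to produce an \emph{exhaustion}. The function \eqref{eq:naive} already fails to be one when $\Gamma$ is generated by a Dehn twist. Moreover, $\delta(\Gamma)$ controls the orbit only as it is seen from $o$. We need to count orbit points from an arbitrary point of $\T$, and the Teichm\"uller metric is not Gromov hyperbolic when $N\geq 2$.

We do this counting with the rapid decay property, proved for $\Mod(S)$ by Behrstock and Minsky \cite{BM}. It gives a useful bound only for elements of moderate word length. The other elements are suppressed by a weight. To pay for the weight, we construct a function that grows like a power of the word length and has Levi form bounded above.

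\subsection{Organization of the paper}

In \S\ref{sec:pre} we collect the facts about $\T$ and $\Mod(S)$ that we use. In \S\ref{sec:count} we estimate a weighted Poincar\'e series, uniformly in the point of evaluation. The function that compensates for the weight is built in \S\ref{sec:penalty}. Theorems \ref{thm:exhaustion} and \ref{thm:main} are proved in \S\ref{sec:proof}. Examples and consequences are given in \S\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

We write $G=\Mod(S)$, and refer to \cite{GL} for basic Teichm\"uller theory. The letter $C$ denotes positive constants that may change from line to line. They never depend on the points of $\T$ or the elements of $G$ under consideration. A constant $C_K$ may also depend on a compact set $K\subset\T$.

\subsection{Extremal length and the Teichm\"uller distance}

Let $\Ext_F(x)$ be the extremal length of a nonzero measured foliation $F$ at $x\in\T$. Kerckhoff's formula \cite{Kerckhoff} states that
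$$e^{2d(x,z)}=\sup_F\frac{\Ext_F(x)}{\Ext_F(z)}.$$
Liu and Su \cite{LS} proved that $\Ext_F$ is plurisubharmonic. We need Miyachi's refinement \cite[\S5]{Miyachi}, which says that $-1/\Ext_F$ is plurisubharmonic.

\begin{proposition}\label{pro:psh}
For every $z\in\T$, the function $x\mapsto -e^{-2d(x,z)}$ is plurisubharmonic on $\T$.
\end{proposition}

\begin{proof}
The function is continuous. By Kerckhoff's formula it is the supremum of the plurisubharmonic functions $-\Ext_F(z)/\Ext_F(\cdot)$.
\end{proof}

Proposition \ref{pro:psh} also follows from Krushkal's theorem \cite{Krushkal} that $h=\log\tanh d(\cdot,z)$ is plurisubharmonic. Indeed $-e^{-2d}=\tanh(h/2)$, and $\tanh$ is convex and increasing on the negative axis.

\subsection{A K\"ahler potential and uniform charts}

McMullen \cite{McMullen} constructed a $G$-invariant K\"ahler metric on $\T$ that is bi-Lipschitz equivalent to the Teichm\"uller metric. He showed that its K\"ahler form can be written as $\omega=d(i\vartheta)$ with $\vartheta$ a bounded form of type $(1,0)$. From now on, norms of forms are taken in this metric.

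Since $\omega$ is real, $\vartheta+\bar\vartheta$ is closed. As $\T$ is contractible, $\vartheta+\bar\vartheta=-db$ for a real function $b$. Then $\vartheta=-\partial b$, and for some constant $L>0$ we have
\begin{equation}\label{eq:b}
\ddb b=\omega,\qquad |b(x)-b(z)|\leq L\,d(x,z).
\end{equation}
For a continuous function $u$, the inequality $\ddb u\geq c\,\omega$ means that $u-cb$ is plurisubharmonic, and $\ddb u\leq c\,\omega$ means that $cb-u$ is. Both conditions are preserved by $G$.

\begin{lemma}\label{lem:charts}
There are points $x_l\in\T$ and a smooth partition of unity $\{\chi_l\}$ such that $\chi_l$ is supported in the ball $B(x_l,1)$, the supports have bounded multiplicity, and $|d\chi_l|+|\ddb\chi_l|\leq C$. Moreover,
\begin{equation}\label{eq:growth}
\#\{\gamma\in G:\ d(x,\gamma o)\leq r\}\leq Ce^{Cr}\qquad (x\in\T,\ r\geq0).
\end{equation}
\end{lemma}

\begin{proof}
The Bers embedding centered at $x$ maps $\T$ to a domain in an $N$-dimensional normed space. By the theorems of Nehari and Ahlfors--Weill, this domain lies between two concentric balls whose radii do not depend on $x$. The norm is equivalent to a Euclidean norm, with a constant depending only on $N$. Since the Teichm\"uller metric is the Kobayashi metric, it is uniformly comparable to the Euclidean metric on a ball of definite size about $x$.

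Let $\{x_l\}$ be a maximal $r_0$-separated set, with $r_0$ small compared to this size. Transplant a fixed Euclidean bump function to the chart at each $x_l$, and divide by the sum. This gives $\{\chi_l\}$.

Join two points of the net when their distance is at most $3r_0$. The resulting graph has bounded degree, by comparison of Euclidean volumes, and it is quasi-isometric to $\T$, because $d$ is a length metric. Thus a ball of radius $r$ is covered by at most $Ce^{Cr}$ balls of radius $r_0$. Each of these contains $\gamma o$ for at most $\#\{\gamma\in G: d(o,\gamma o)\leq 2r_0\}$ elements $\gamma$. This proves \eqref{eq:growth}.
\end{proof}

\subsection{The boundary of moduli space}

Let $\overline\M$ be the Deligne--Mumford compactification, regarded as a compact complex orbifold; see \cite{HK}. It is covered by finitely many orbifold charts $\Delta^N$, where $\Delta$ is the unit disk, in which the boundary divisor $D$ is given by $t_1\cdots t_k=0$. We may assume that the smaller polydisks $\frac12\Delta^N$ still cover.

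\begin{lemma}\label{lem:psi}
There is a smooth $G$-invariant function $\psi\geq1$ on $\T$ such that
$$|\ddb\psi|\leq C\qquad\text{and}\qquad d(x,Go)\leq\tfrac12\log\psi(x)+C.$$
\end{lemma}

\begin{proof}
Choose a smooth Hermitian metric on $\mathcal{O}(D)$, and let $s_D$ be the canonical section. Put $\psi=C-\log\|s_D\|^2$, with $C$ so large that $\psi\geq 1$. In a chart, $\psi$ differs from $-\sum_{j\leq k}\log|t_j|^2$ by a smooth function. Hence $\ddb\psi$ extends to a smooth form on $\overline\M$.

We check that smooth forms on $\overline\M$ are bounded on $\T$. A $Q$-quasiconformal map changes the lengths of closed geodesics by a factor at most $Q$. So two sequences in $\T$ whose distance tends to zero have the same accumulation points in $\overline\M$. By compactness, there is $r>0$ such that every ball of radius $r$ in $\T$ projects into one of the smaller polydisks. Given a tangent vector $v$ of Teichm\"uller norm one, restrict the Teichm\"uller disk tangent to $v$ to $\{|\zeta|<\tanh r\}$ and lift it to that chart. The Cauchy estimates bound the coordinates of $v$ uniformly. This gives $|\ddb\psi|\leq C$.

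For the second inequality, the universal cover of $(\Delta^*)^k\times\Delta^{N-k}$ maps holomorphically to $\T$, and this map does not increase Kobayashi distances. In $(\Delta^*)^k\times\Delta^{N-k}$, a point of the smaller polydisk lies within distance
$$\tfrac12\log\big(1+\max_{j\leq k}|\log|t_j||\big)+C\ \leq\ \tfrac12\log\psi+C$$
of a fixed base point.
\end{proof}

\subsection{Word length}

We use two facts about the word metric of $G$. The first is that
\begin{equation}\label{eq:word}
|\gamma|\leq Ce^{C d(o,\gamma o)}\qquad(\gamma\in G).
\end{equation}
To see this, consider the subsurface projection distances between a fixed marking and its image under $\gamma$ that exceed a large threshold. By Masur and Minsky \cite{MM}, $|\gamma|$ is comparable to their sum, up to an additive constant. By Rafi \cite{Rafi}, $d(o,\gamma o)$ is comparable in the same sense to the sum in which each annular term is replaced by its logarithm. A sum of numbers greater than $2$ is at most their product, and \eqref{eq:word} follows.

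The second fact is the rapid decay property.

\begin{theorem}[Behrstock--Minsky \cite{BM}]\label{thm:RD}
There is a polynomial $P$ such that, for all finitely supported functions $f_1,f_2$ on $G$ with $f_1$ supported in $\{|\gamma|\leq R\}$,
$$\|f_1*f_2\|_2\leq P(R)\,\|f_1\|_2\,\|f_2\|_2 .$$
\end{theorem}

\section{Counting orbit points}\label{sec:count}

Let $\Gamma$ be a subgroup of $G$. If a ball of radius $r$ contains $\gamma_0o$ with $\gamma_0\in\Gamma$, then it lies in $B(\gamma_0o,2r)$. So it contains at most about $e^{2\delta(\Gamma)r}$ points of $\Gamma o$. We need to remove the factor $2$ from this exponent. We use the observation, found for example in Sapir \cite{Sapir}, that rapid decay forces product sets to be large.

\begin{lemma}\label{lem:count}
Let $\delta'>\delta_*(\Gamma)$ and $k\geq1$. There is a constant $C$ such that, for all $x\in\T$, $\sigma\in G$ and $r\geq1$, the set
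$$A=\{\gamma\in\Gamma:\ d(x,\gamma o)\leq r,\ |\sigma^{-1}\gamma|\leq r^k\}$$
has at most $Ce^{\delta' r}$ elements.
\end{lemma}

\begin{proof}
Put $B=\sigma^{-1}A$, so that $B^{-1}B=A^{-1}A\subset\Gamma$. If $\gamma_1,\gamma_2\in A$, then
$$d(o,\gamma_1^{-1}\gamma_2o)\leq 2r,\qquad |\gamma_1^{-1}\gamma_2|\leq 2r^k\leq(2r)^k .$$
Hence the function $f=1_{B^{-1}}*1_B$ is supported on at most $N_k(2r)$ elements. We have $\|f\|_1=(\#A)^2$, while Theorem \ref{thm:RD} gives $\|f\|_2\leq P(r^k)\,\#A$. By the Cauchy--Schwarz inequality,
$$(\#A)^2\leq N_k(2r)^{1/2}\,P(r^k)\,\#A .$$
Choose $\delta''$ with $\delta_*(\Gamma)<\delta''<\delta'$. Then $N_k(2r)\leq Ce^{2\delta''r}$, so
$$\#A\leq CP(r^k)e^{\delta''r}\leq Ce^{\delta'r}.\qedhere$$
\end{proof}

\begin{proposition}\label{pro:series}
Let $s>\delta_*(\Gamma)$ and $c,\theta>0$. There are $\epsilon,C>0$ such that, for all $x\in\T$ and $\sigma\in G$,
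$$\sum_{\gamma\in\Gamma}\exp\big(-s\,d(x,\gamma o)-c\,|\sigma^{-1}\gamma|^\theta\big)\leq Ce^{-\epsilon\, d(x,\Gamma o)}.$$
\end{proposition}

\begin{proof}
Choose $\delta'$ with $\delta_*(\Gamma)<\delta'<s$, put $\epsilon=s-\delta'$, and take an integer $k$ with $k\theta\geq2$. For an integer $r\geq1$, consider the terms with $r-1\leq d(x,\gamma o)<r$.

By Lemma \ref{lem:count}, those with $|\sigma^{-1}\gamma|\leq r^k$ contribute at most $Ce^{\delta'r}e^{-s(r-1)}\leq Ce^{-\epsilon r}$. Each of the others is at most $e^{-cr^2}$. By \eqref{eq:growth}, together they contribute at most $Ce^{Cr-cr^2}\leq Ce^{-\epsilon r}$.

There are no terms unless $r>d(x,\Gamma o)$. Summing over $r$ completes the proof.
\end{proof}

\section{Word length and Levi forms}\label{sec:penalty}

This section does not involve $\Gamma$. For each $x\in\T$, choose an element $m(x)\in G$ with
$$d(x,m(x)o)=d(x,Go).$$
Our aim is the following statement.

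\begin{proposition}\label{pro:penalty}
There are constants $\theta\in(0,1)$ and $C_0>0$, and continuous functions $p_\sigma:\T\to\mathbb{R}$ indexed by $\sigma\in G$, with the following properties.
\begin{enumerate}
\item $\ddb p_\sigma\leq C_0\,\omega$.
\item $p_{m(x)}(x)\leq C$ for every $x\in\T$.
\item For every compact $K\subset\T$, all $x\in K$ and all $\sigma,\gamma\in G$,
$$p_\sigma(\gamma x)\geq|\sigma^{-1}\gamma|^\theta-C_K .$$
\item The functions $p_\sigma\circ\gamma$, for $\sigma,\gamma\in G$, are locally Lipschitz, uniformly in $\sigma$ and $\gamma$.
\end{enumerate}
\end{proposition}

Note that a Lipschitz function on $\T$ can grow only logarithmically along the orbit of a Dehn twist. So $p_\sigma$ is not Lipschitz, and (1) cannot be obtained by simply smoothing a distance function.

\subsection{Smoothing the word length}

With the notation of Lemma \ref{lem:charts}, define
$$W_\sigma(x)=\sum_l\chi_l(x)\,|\sigma^{-1}m(x_l)|\ \geq 0.$$

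\begin{lemma}\label{lem:W}
There is $a\geq1$ such that, for all $\sigma\in G$ and $x\in\T$,
\begin{equation}\label{eq:W}
\big|W_\sigma(x)-|\sigma^{-1}m(x)|\big|+|dW_\sigma(x)|+|\ddb W_\sigma(x)|\leq C\psi(x)^a .
\end{equation}
If $K\subset\T$ is compact, $x\in K$ and $\gamma\in G$, then
\begin{equation}\label{eq:Wlower}
W_\sigma(\gamma x)\geq|\sigma^{-1}\gamma|-C_K .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and suppose that it lies in the support of $\chi_l$. Then $d(x,x_l)\leq1$, and Lemma \ref{lem:psi} gives
$$d\big(m(x)o,m(x_l)o\big)\leq 2d(x,Go)+2\leq\log\psi(x)+C .$$
By \eqref{eq:word}, $|m(x)^{-1}m(x_l)|\leq C\psi(x)^a$ for some fixed $a\geq1$. Since $\sum_l\chi_l=1$, we can write
$$W_\sigma-|\sigma^{-1}m(x)|=\sum_l\big(|\sigma^{-1}m(x_l)|-|\sigma^{-1}m(x)|\big)\chi_l .$$
Only boundedly many terms are nonzero near $x$, and their coefficients are at most $C\psi(x)^a$ in absolute value. Thus \eqref{eq:W} follows from Lemma \ref{lem:charts}.

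For $x\in K$ we have $d(\gamma o,m(\gamma x)o)\leq2d(x,o)$, so $|\gamma^{-1}m(\gamma x)|\leq C_K$. Also $\psi(\gamma x)=\psi(x)\leq C_K$. Now \eqref{eq:Wlower} follows from \eqref{eq:W} at the point $\gamma x$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:penalty}}

The Levi form of $W_\sigma$ is large only where $\psi$ is large. There we replace $W_\sigma$ by a small multiple of $-\psi$, and we do so at every dyadic scale. For $j\geq1$ put $\Lambda_j=4^{(a+1)j}$ and
$$p_{\sigma,j}=\min\big\{2^j\Lambda_j^{-1}W_\sigma,\ \ 2^j-2^{-j}\psi\big\},\qquad p_\sigma=2\sum_{j\geq1}p_{\sigma,j}.$$
Since $-2^{-j}\psi\leq p_{\sigma,j}\leq2^j\Lambda_j^{-1}W_\sigma$, the series converges locally uniformly. The constants were chosen so that
\begin{equation}\label{eq:scale}
2^j\Lambda_j^{-1}(4^j)^a=2^{-j}.
\end{equation}

\smallskip
\emph{Proof of} (1). By Lemma \ref{lem:psi}, the second entry of the minimum has Levi form at most $C2^{-j}\omega$ on all of $\T$. On the open set $\{\psi>4^j\}$ this entry is negative while the first is not, so it equals $p_{\sigma,j}$ there.

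On the open set $\{\psi<2\cdot4^j\}$ the first entry also has Levi form at most $C2^{-j}\omega$, by \eqref{eq:W} and \eqref{eq:scale}. An upper bound on the Levi form passes to the minimum of two functions. The two open sets cover $\T$, so $\ddb p_{\sigma,j}\leq C2^{-j}\omega$ everywhere. Summing over $j$ gives (1).

\smallskip
\emph{Proof of} (2). Let $\sigma=m(x)$. By \eqref{eq:W}, $W_\sigma(x)\leq C\psi(x)^a$. If $\psi(x)\leq4^j$, the first entry is at most $C2^{-j}$ at $x$, by \eqref{eq:scale}. If $\psi(x)>4^j$, the second entry is negative at $x$. In both cases $p_{\sigma,j}(x)\leq C2^{-j}$, which gives (2).

\smallskip
\emph{Proof of} (3). Put $\theta=1/(2a+2)$, so that $\Lambda_j^\theta=2^j$. We have
$$p_{\sigma,j}\geq2^j\min\{W_\sigma/\Lambda_j,1\}-2^{-j}\psi,$$
and the first term on the right is nonnegative. At a point where $W_\sigma\geq\Lambda_1$, let $j$ be the largest index with $\Lambda_j\leq W_\sigma$. Then $W_\sigma^\theta<2^{j+1}$, and
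$$p_\sigma\geq2^{j+1}-2\psi\geq W_\sigma^\theta-2\psi .$$
At a point where $W_\sigma<\Lambda_1$, we have $W_\sigma^\theta<2$ and $p_\sigma\geq-2\psi$. Hence $p_\sigma\geq W_\sigma^\theta-2\psi-2$ everywhere. Now (3) follows from \eqref{eq:Wlower}, the invariance of $\psi$, and the subadditivity of $t\mapsto t^\theta$.

\smallskip
\emph{Proof of} (4). By \eqref{eq:W}, both entries in the definition of $p_{\sigma,j}$ have gradient at most $C2^{-j}(\psi^a+|d\psi|)$. The function $\psi^a+|d\psi|$ is continuous, $G$-invariant and independent of $\sigma$. This gives (4). \qed

\section{Plurisubharmonic exhaustion functions}\label{sec:proof}

We now prove the two theorems of the introduction. Throughout this section $\delta_*(\Gamma)<2$.

\subsection{An outline of the argument}

We do not construct an invariant function directly. For each $\sigma\in G$ we construct a strictly plurisubharmonic function $V_\sigma$ on $\T$ that is not invariant. These functions are uniformly bounded above on $\Gamma K$ for every compact set $K$, and $V_{m(x)}$ is large at $x$ when $x$ is far from $\Gamma o$. The function $\Phi$ is obtained from the upper envelope of all their $\Gamma$-translates.

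Each $V_\sigma$ has three terms. The first is minus the logarithm of a weighted Poincar\'e series. It is large far from the orbit, but because of the weight it also grows along the orbit. The second is a negative multiple of $p_\sigma$, which cancels this growth. The third is a multiple of the K\"ahler potential $b$, which absorbs the Levi form of the second.

\subsection{The functions $V_\sigma$}

Let $L$ be as in \eqref{eq:b}, and let $\theta$ and $C_0$ be as in Proposition \ref{pro:penalty}. Choose $\eta>0$ so small that
$$s:=2-\eta L>\delta_*(\Gamma),$$
and put $c=\eta/(2C_0)$. For $\sigma\in G$ define
$$u_\sigma(x)=\sum_{\gamma\in\Gamma}\exp\big(-2d(x,\gamma o)+\eta\, b(\gamma o)-c\,|\sigma^{-1}\gamma|^\theta\big).$$
By \eqref{eq:b}, $\eta\,b(\gamma o)\leq\eta\, b(x)+\eta L\,d(x,\gamma o)$. So Proposition \ref{pro:series} gives
\begin{equation}\label{eq:u}
e^{-\eta b(x)}u_\sigma(x)\leq Ce^{-\epsilon\,d(x,\Gamma o)}\qquad(x\in\T,\ \sigma\in G).
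\end{equation}
In particular the series converges. When $x$ moves a distance $r$, each term changes by a factor at most $e^{2r}$. Hence the convergence is locally uniform, and $\log u_\sigma$ is $2$-Lipschitz. Define
$$V_\sigma=-\log u_\sigma-c\,p_\sigma+\eta\, b .$$

\begin{lemma}\label{lem:V}
The functions $V_\sigma$ have the following properties.
\begin{enumerate}
\item $\ddb V_\sigma\geq\frac\eta2\,\omega$.
\item $V_{m(x)}(x)\geq\epsilon\,d(x,\Gamma o)-C$ for every $x\in\T$.
\item For every compact $K\subset\T$, all $x\in K$, $\sigma\in G$ and $\gamma\in\Gamma$, we have $V_\sigma(\gamma x)\leq C_K$.
\item The functions $V_\sigma\circ\gamma$ are locally Lipschitz, uniformly in $\sigma\in G$ and $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{pro:psh}, $-u_\sigma$ is a locally uniformly convergent sum of negative plurisubharmonic functions. The function $t\mapsto-\log(-t)$ is convex and increasing for $t<0$, so $-\log u_\sigma$ is plurisubharmonic. By Proposition \ref{pro:penalty}(1), the other two terms have Levi form at least $(\eta-cC_0)\omega=\frac\eta2\omega$.

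(2) This follows from \eqref{eq:u} and Proposition \ref{pro:penalty}(2).

(3) In the series for $u_\sigma(\gamma x)$, keep only the term indexed by $\gamma$. We obtain
$$V_\sigma(\gamma x)\leq2d(x,o)+\eta\big(b(\gamma x)-b(\gamma o)\big)+c\big(|\sigma^{-1}\gamma|^\theta-p_\sigma(\gamma x)\big).$$
The first two terms are at most $(2+\eta L)\,d(x,o)$, by \eqref{eq:b}. The last is at most $C_K$, by Proposition \ref{pro:penalty}(3).

(4) The functions $\log u_\sigma$ and $b$ are uniformly Lipschitz, and $\gamma$ is an isometry. Now apply Proposition \ref{pro:penalty}(4).
\end{proof}

\subsection{Proof of Theorem \ref{thm:exhaustion}}

Put
$$\Phi(x)=\frac2\eta\ \sup_{\sigma\in G,\ \gamma\in\Gamma}V_\sigma(\gamma x).$$
This function is $\Gamma$-invariant. It is finite by Lemma \ref{lem:V}(3) and continuous by Lemma \ref{lem:V}(4).

Since $\omega$ is invariant, Lemma \ref{lem:V}(1) shows that each function $\frac2\eta V_\sigma\circ\gamma-b$ is plurisubharmonic. Their supremum $\Phi-b$ is continuous, so it is plurisubharmonic too. That is, $\ddb\Phi\geq\omega$.

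Finally, $\Phi(x)\geq\frac2\eta V_{m(x)}(x)$. The required lower bound follows from Lemma \ref{lem:V}(2), after renaming the constants. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $G'$ be a torsion-free normal subgroup of finite index in $G$, and put $\Gamma'=\Gamma\cap G'$. Then $\T/\Gamma'$ is a complex manifold, and $\Phi$ descends to a continuous strictly plurisubharmonic function on it.

By Theorem \ref{thm:exhaustion}, each set $\{\Phi\leq t\}$ is contained in the union of the $\Gamma$-translates of a closed ball. Closed balls in $\T$ are compact, and $\Gamma'$ has finite index in $\Gamma$. So $\Phi$ is an exhaustion of $\T/\Gamma'$.

A complex space with a continuous strictly plurisubharmonic exhaustion is Stein, by the theorem of Grauert and Narasimhan \cite{Narasimhan}. Hence $\T/\Gamma'$ is Stein, and so is its quotient $\T/\Gamma$ by the finite group $\Gamma/\Gamma'$. \qed

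\section{Some applications}\label{sec:app}

We begin with two classes of examples.

\begin{corollary}\label{cor:examples}
The space $\T/\Gamma$ is Stein in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item $\Gamma$ is finitely generated, preserves a Teichm\"uller disk, and acts on it with infinite covolume.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An amenable subgroup of $G$ is virtually abelian \cite{McCarthy}. Abelian subgroups are finitely generated \cite{BLM} and undistorted \cite{FLM}. So $N_k(r)$ grows polynomially for each $k$, and $\delta_*(\Gamma)=0$.

(2) The exponent $\delta(\Gamma)$ does not depend on $o$, so we may take $o$ in the disk. The disk is isometrically embedded and has curvature $-4$. Hence $\delta(\Gamma)$ is twice the usual exponent of convergence of the corresponding Fuchsian group. For a finitely generated Fuchsian group of infinite covolume, that exponent is less than $1$; see \cite{Beardon}.
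\end{proof}

Case (1) includes the group generated by the Dehn twists about a pants decomposition, for which $\delta(\Gamma)=N$. Thus the hypothesis on $\delta_*$ covers groups that the hypothesis on $\delta$ does not.

\begin{corollary}\label{cor:cd}
Let $\Gamma$ be a torsion-free subgroup of $\Mod(S)$ with $\delta_*(\Gamma)<2$. Then the cohomological dimension of $\Gamma$ is at most $3g-3+n$.
\end{corollary}

\begin{proof}
The manifold $\T/\Gamma$ is a $K(\Gamma,1)$, and it is Stein of complex dimension $N$. By the theorem of Andreotti and Frankel \cite{AF}, it has the homotopy type of a CW complex of dimension at most $N$.
\end{proof}

The bound is attained by the twist group of a pants decomposition. For comparison, when $S$ is closed the virtual cohomological dimension of $\Mod(S)$ is $4g-5$ \cite{Harer}.

\subsection{Relation with hyperconvexity}

A Stein space is \emph{hyperconvex} if it has a continuous negative plurisubharmonic function that tends to $0$ at infinity. For this stronger property the threshold is $1$, and the plain Poincar\'e series suffices.

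\begin{proposition}\label{pro:hyper}
If $\delta(\Gamma)<1$, then $\T/\Gamma$ is hyperconvex. If $\Gamma$ is generated by a Dehn twist, then $\delta(\Gamma)=1$ and $\T/\Gamma$ is not hyperconvex.
\end{proposition}

\begin{proof}
Suppose that $\delta(\Gamma)<\delta'<1$. As noted at the start of \S\ref{sec:count}, any ball of radius $r$ contains $\gamma o$ for at most $Ce^{2\delta'r}$ elements $\gamma\in\Gamma$. Hence
$$\sum_{\gamma\in\Gamma}e^{-2d(x,\gamma o)}\leq Ce^{-(2-2\delta')\,d(x,\Gamma o)} .$$
By Proposition \ref{pro:psh}, the function \eqref{eq:naive} has the required properties. The quotient is Stein by Theorem \ref{thm:main}.

Now let $\Gamma$ be generated by the twist about a curve $\alpha$. The twist preserves the Teichm\"uller disk of a one-cylinder Strebel differential with core curve $\alpha$, and acts on it as a parabolic isometry. Its $j$-th power moves a point of the disk a distance $\log|j|+O(1)$, so $\delta(\Gamma)=1$. The image of the disk is a properly embedded punctured disk in $\T/\Gamma$. A negative subharmonic function on a punctured disk extends across the puncture, so by the maximum principle it cannot tend to $0$ there.
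\end{proof}

\begin{remark}
The function $e^{-sd(\cdot,z)}$ is superharmonic on a Teichm\"uller disk through $z$ only for $s\leq2$. So the exponent in Proposition \ref{pro:psh} cannot be raised, and our argument stops at $2$. For the ball this threshold is sharp, since a cocompact group acting on a complex geodesic has $\delta=2$ and its quotient contains a compact curve.

That example has no counterpart here, because Teichm\"uller curves are never compact. The lattice Veech groups have $\delta=2$ and are not covered by Theorem \ref{thm:main}. It would be interesting to know whether $\T/\Gamma$ is Stein whenever $\delta(\Gamma)\leq2$, and to determine the infimum of $\delta(\Gamma)$ over the subgroups whose quotient is not Stein.
\end{remark}

\end{document}
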